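\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tR}{\widetilde R}
\newcommand{\ltyp}{\ell_{\rm typ}}

\begin{document}

\title{The decay law of temperature chaos in a hierarchical spin glass\\
{\large -- Exact overlap length and a continuously varying exponent --}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a system with temperature chaos, replicas held at two different temperatures are unlikely to overlap. We determine how unlikely this is in the spin glass on a tree with random energies and entropies, for which Sasaki and Martin proposed the law $L^{-1/2}\exp(-L/\ell)$. For any two distinct temperatures in the glass phase, we prove upper and lower bounds on the averaged overlap distribution that agree up to a constant factor, uniformly in the size $L$ and in the non-zero overlap. They give the overlap length $\ell$ exactly, with no Gaussian hypothesis. They also show that the exponent $1/2$ must be replaced by one that varies continuously with the temperatures and is fixed by a random walk in a wedge. We obtain the corresponding law for typical samples, whose overlap length is strictly shorter.
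\end{abstract}

\section{Introduction}

One speaks of temperature chaos when the states that carry the Gibbs measure at $T$ are unrelated to those that carry it at $T'$, however close the two temperatures are~\cite{BM,FH}. In mean field theory its occurrence depends on the model. It is absent from the Random Energy Model~\cite{FN,DM21}, from the planar Gaussian free field~\cite{PZ} and from branching Brownian motion~\cite{Bon}, but it appears when the levels have large enough random entropies~\cite{KM}. Rizzo and Crisanti~\cite{RC} found it in the Sherrington-Kirkpatrick (SK) model by the replica method. Proofs now exist for generic even $p$-spin models~\cite{Pan}, for some spherical mixtures~\cite{BSZ} and for the SK model in zero field~\cite{AL}; see also ref.~\cite{GGH} for directed polymers. How fast the overlap disappears with the size is a finer question. Replica calculations address it on the exponential scale~\cite{RC,PR}, and numerical work shows that rare events matter~\cite{FMPS,Bil}. On trees, power laws in the overlap distribution are known when both replicas have the same temperature~\cite{DM16,CP}.

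The closest earlier work is that of Sasaki and Martin~\cite{SM}. They considered a tree of $L$ generations with random energies and entropies, and the averaged probability $Y(L,d)$ that replicas at $T$ and $T'$ are within distance $d$. From numerical recursions and a level crossing argument with Gaussian statistics, they concluded that $Y(L,0)\sim L^{-1/2}\e^{-L/\ell}$, and that $Y(L,d)$ depends only on $L-d$ when $d$ is large. In this paper we prove that
\begin{equation}
Y(L,d)\asymp\left(\frac{L+1}{d+1}\right)^{\frac32(\alpha_1+\alpha_2)}
\frac{\e^{-(L-d)/\ell}}{(L-d)^{1+\pi/(\pi-\omega)}}
\qquad\text{for all }0\le d<L.
\label{main}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants independent of $L$ and $d$. The numbers $\ell$, $\alpha_1$, $\alpha_2$ and $\omega$ come from minimizing one explicit convex function of two variables. Equation~(\ref{main}) confirms the exponential decay and corrects the power in front of it. The proof rests on two published theorems, one on branching random walks~\cite{ABR} and one on walks in cones~\cite{DW}, which are stated where they are used.

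\section{The model and its exponents}
\label{sec:model}

Every vertex of a rooted tree has $K\ge2$ children, and the states are the vertices of generation $L$. Each branch carries an energy $\epsilon$ and an entropy $\sigma$. All these variables are independent, with one law for the $\epsilon$'s and one for the $\sigma$'s. We assume that neither law is concentrated on a point and that both have finite exponential moments of all orders. This covers Gaussian laws as well as the discrete laws of ref.~\cite{SM}. State $i$ has weight $\exp[-E(i)/T+S(i)]$, where $E(i)$ and $S(i)$ are the sums along the path from the root.

Put $T_1=T$ and $T_2=T'\ne T$. For $r=1,2$, let $G_r(B)$ be the Gibbs probability at $T_r$ of the states descending from the vertex $B$. Two states are within distance $d$ if they have a common ancestor in generation $n=L-d$; their overlap is then at least $q=n/L$. The probability of this event in one sample, and its disorder average, are
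\begin{equation}
y(L,d)=\sum_{|B|=n}G_1(B)G_2(B),\qquad Y(L,d)=\E\,y(L,d),
\end{equation}
where $|B|$ is the generation of $B$. Below, $c$ and $C$ denote positive constants that may change from line to line. They may depend on $K$, the two laws and the temperatures, but not on $L$, $d$ or $n$.

For $z=(\lambda,\mu)$ define
\begin{equation}
\Phi(z)=\ln\bigl(K\,\E\,\e^{-\lambda\epsilon+\mu\sigma}\bigr),\qquad
\Sigma(z)=\Phi(z)-z\cdot\nabla\Phi(z).
\end{equation}
The Hessian of $\Phi$ is $H(z)={\rm diag}(s_\epsilon^2,s_\sigma^2)$, where $s_\epsilon^2,s_\sigma^2>0$ are the variances under the law tilted by $\e^{-\lambda\epsilon+\mu\sigma}$. We have $\Sigma(0)=\ln K$ and $\nabla\Sigma=-Hz$, so $\Sigma$ decreases strictly in both variables on the positive quadrant. The glass phase $T<T_c$ is the region $\Sigma(1/T,1)<0$~\cite{DS}. There a unique $m=m(T)\in(0,1)$ solves
\begin{equation}
\Sigma(z_T)=0,\qquad z_T=(m/T,\,m),
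\label{defm}
\end{equation}
and $\phi(T)=\Phi(z_T)/m$ is the limit of $L^{-1}\ln Z_T$, with $Z_T$ the partition function. We take $T,T'<T_c$ throughout, and write $m_r=m(T_r)$, $z_r=z_{T_r}$ and $\beta_r=1/m_r>1$.

It is convenient to replace $(\epsilon,\sigma)$ on each branch by $v=(v_1,v_2)$, where $v_r=m_r(\epsilon/T_r-\sigma)+\Phi(z_r)$. By eq.~(\ref{defm}),
\begin{equation}
K\,\E\,\e^{-v_r}=1,\qquad \E\,v_r\e^{-v_r}=0.
\label{boundary}
\end{equation}
If $V(B)$ is the sum of the $v$'s from the root to $B$, the weight of state $i$ at $T_r$ is proportional to $\e^{-\beta_rV_r(i)}$. The function to be minimized is
\begin{equation}
\psi(a)=\ln\bigl(K\,\E\,\e^{-a\cdot v}\bigr)=\Phi(a_1z_1+a_2z_2)-a_1\Phi(z_1)-a_2\Phi(z_2).
\label{defpsi}
\end{equation}

{\it The function $\psi$ has a unique minimizer $\alpha=(\alpha_1,\alpha_2)$. It lies in $(0,1)^2$, and $\psi(\alpha)<0$.} Indeed, $z_1$ and $z_2$ are linearly independent, so $\psi$ is strictly convex. It vanishes at $(1,0)$ and $(0,1)$, hence $\psi(\frac12,\frac12)<0$. Since $\partial_1\psi(1,0)=0$, we have $\psi\ge0$ on the line $a_2=0$. Since $\partial_1\partial_2\psi=z_1\cdot Hz_2>0$, we have $\partial_1\psi(1,a_2)>0$ for $a_2>0$. The same holds with the indices exchanged. The minimum over $[0,1]^2$ is therefore interior, and by convexity it is global.

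We can now define the remaining quantities in eq.~(\ref{main}):
\begin{equation}
\frac1\ell=-\psi(\alpha),\qquad
\omega=\left|\arctan\frac{Ts_\sigma}{s_\epsilon}-\arctan\frac{T's_\sigma}{s_\epsilon}\right|\in\Bigl(0,\frac\pi2\Bigr),
\label{defell}
\end{equation}
with $s_\epsilon$ and $s_\sigma$ evaluated at $z=\alpha_1z_1+\alpha_2z_2$.

\section{Derivation of a random walk formula for the overlap}
\label{sec:spine}

We single out one line of descent and tilt the disorder along it. This is the usual spine method for branching random walks~\cite{Lyons,HS,Aid}. Let $h(L)=\frac32\ln(L+1)$, and define the free-energy fluctuation $\xi=(\xi_1,\xi_2)$ by
\begin{equation}
\sum_{|i|=L}\e^{-\beta_rV_r(i)}=\e^{-\beta_r[h(L)+\xi_r(L)]}.
\label{defxi}
\end{equation}
The same quantity for the sub-tree rooted at $B$ is written $\xi^B$. It has the law of $\xi(L-|B|)$.

Fix $B$ in generation $n\ge1$, with ancestors $B_0,\dots,B_n=B$, and put $R(k)=V(B_k)$. We sort the states according to the last $B_k$ from which they descend. To this end set $\zeta(n)=\xi^B$ and, for $k<n$,
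\begin{equation}
\e^{-\beta_r[h(L-k)+\zeta_r(k)]}=\sum_{B'}\e^{-\beta_r[v_r(B')+h(L-k-1)+\xi_r^{B'}]}.
\label{defzeta}
\end{equation}
Here $B'$ runs over the children of $B_k$ other than $B_{k+1}$, and $v(B')$ belongs to the branch ending at $B'$. The family $\zeta$ is independent of the walk $R$. With $\one=(1,1)$, define
\begin{equation}
f(k)=h(L)-h(L-k),\qquad \tR(k)=R(k)-f(k)\one,\qquad U(k)=\tR(k)+\zeta(k),
\label{defU}
\end{equation}
and $U_r^{\min}=\min_{0\le k\le n}U_r(k)$. Then
\begin{equation}
\e^{-\beta_r\xi_r(L)}=\sum_{k=0}^n\e^{-\beta_rU_r(k)},\qquad
G_r(B)=\e^{-\beta_r[U_r(n)-\xi_r(L)]},\qquad \xi_r(L)\le U_r^{\min}.
\label{gibbs}
\end{equation}

Let $\E_a$ be the average in which the law of each of the $n$ branches leading to $B$ is multiplied by $K\e^{-a\cdot v-\psi(a)}$, the other branches being unchanged. For any non-negative $F(B)$ that is defined in the same way at all $K^n$ vertices, symmetry gives
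\begin{equation}
\E\sum_{|B|=n}F(B)=\e^{n\psi(a)+(a_1+a_2)f(n)}\;\E_a\bigl[\e^{a\cdot\tR(n)}F(B)\bigr].
\label{tilt}
\end{equation}
For $a=\alpha$, the factor in front of $\E_a$ is the product of $\e^{-n/\ell}$ and the first factor of eq.~(\ref{main}).

Under $\E_\alpha$ the steps of $R$ have mean $-\nabla\psi(\alpha)=0$ and covariances $z_r\cdot Hz_{r'}$, so their correlation coefficient is $\cos\omega$. Moreover $\epsilon$ and $\sigma$ remain independent, and
\[
v_r=m_r\bigl[(\epsilon-\E_\alpha\epsilon)/T_r-(\sigma-\E_\alpha\sigma)\bigr].
\]
Hence a step has two positive components with positive probability, and likewise two negative ones.

By eq.~(\ref{gibbs}), $G_1G_2$ is small as soon as one component of $U$ goes well below its final value. We thus need the probability that a planar walk makes an excursion in a quadrant whose walls are displaced by $f$ and $\zeta$.

\section{Excursions in a quadrant with moving walls}
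\label{sec:walk}

In this section $R$ is any centered random walk in dimension $D=1$ or $2$, started at $0$, with non-degenerate covariance and all moments finite. We assume that with positive probability all components of a step are positive, and that the same is true of $-R$. Put $p=1$ if $D=1$. If $D=2$, put $p=\pi/\arccos(-\rho)$, where $\rho$ is the correlation coefficient of a step. Let $\nu=p+D/2$. We write $\min w$ for the smallest component of a vector $w$, and $|w|$ for its maximum norm.

Set $g(k)=\ln^2(k+1)$ and $g_k=g(\min\{k,n-k\})$. Since $h(j+k)-h(j)\le h(k)\le g(k)+1$, the function $f$ satisfies
\begin{equation}
0\le f(k)\le g(k)+1,\qquad 0\le f(n)-f(n-k)\le g(k)+1.
\label{drift}
\end{equation}
We shall prove that {\it there are constants $N$ and $x_0$ such that, for all $1\le n\le L$ and $x\ge1$,}
\begin{align}
\Prob\bigl(\min\tR(k)\ge-g_k-x\ \text{ for all }k\le n,\ \ |\tR(n)|\le x\bigr)&\le Cx^Nn^{-\nu},\label{up}\\
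\Prob\bigl(\min\tR(k)\ge g_k-x_0\ \text{ for all }k\le n,\ \ |\tR(n)|\le x_0\bigr)&\ge c\,n^{-\nu}.\label{low}
\end{align}
Estimates of this kind are familiar for $D=1$ (see for instance ref.~\cite{Aid}), and we borrow the device of cutting the walk into three parts.

\paragraph{Fixed walls.}
We use the following result of Denisov and Wachtel (ref.~\cite{DW}, Theorems 1 and 3 and Example 2). Let $\tau$ be the first $k$ with $\min R(k)\le-1$. Then $n^{p/2}\Prob(\tau>n)$ has a finite positive limit. Conditioned on $\tau>n$, the vector $R(n)/\sqrt n$ converges in law, and the limit has a positive density on $(0,\infty)^D$. Positivity of the first limit requires that the walk can travel deep into the cone without leaving it, and our assumption on the steps guarantees this.

It follows that for all $x\ge1$ and $n\ge1$,
\begin{equation}
\Prob\bigl(\min R(k)\ge-x\ \text{ for all }k\le n\bigr)\le Cx^pn^{-p/2}.
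\label{fixed}
\end{equation}
To see this, take $t=\max\{t_0,\lceil x^2\rceil\}$ with $t_0$ a large constant. The event $\{\tau>t,\ \min R(t)\ge\sqrt t\}$ has probability at least $ct^{-p/2}$. If the next $n$ steps realize the event in eq.~(\ref{fixed}), then $\tau>t+n$. The product of the two probabilities is therefore at most $Cn^{-p/2}$. Note that eq.~(\ref{fixed}) also applies to each component separately, with $p=1$.

\paragraph{Moving walls.}
Let $\mathcal A(x,n)$ be the event that $\min R(k)\ge-x-2g(k)$ for all $k\le n$. Late approaches to the walls are rare, in the sense that for $x\ge1$ and integers $j\ge0$, $M\ge1$,
\begin{equation}
\Prob\bigl(\mathcal A(x,3M),\ \min R(k)\le2g(k)\text{ for some }k\in[2^j,M]\bigr)
\le Cx^{p+1}2^{-j/4}M^{-p/2}.
\label{strip}
\end{equation}
To show this, suppose that the last such $k$ lies in $[t,2t)$, where $t=2^i\le M$ and $i\ge j$. Put $x'=x+2g(3t)$. Then the following event $\mathcal E_t$ occurs: $\min R\ge-x'$ up to time $3t$, and $\min R\le x'$ at some time in $[t,2t)$. After the first such time, the increments of the smallest component must stay above $-2x'$ for $t$ steps. Apply eq.~(\ref{fixed}) to the first $t$ steps, and then to that component by the strong Markov property. This gives
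\[
\Prob(\mathcal E_t)\le C{x'}^{\,p+1}t^{-(p+1)/2}.
\]
If $6t\le M$, the walk must also keep $\min R\ge0$ from time $3t$ to time $M$. Given the first $3t$ steps, this has probability at most $C(\sqrt t+|R(3t)|)^pM^{-p/2}$. If $6t>M$, the last expression exceeds $1$ for $C$ large. In both cases the contribution of the scale $t$ is at most
\[
CM^{-p/2}\,\E\bigl[(\sqrt t+|R(3t)|)^p;\mathcal E_t\bigr]
\le CM^{-p/2}t^{p/2}\,\Prob(\mathcal E_t)^{1-\frac1{3(p+1)}}
\le CM^{-p/2}{x'}^{\,p+1}t^{-1/3}.
\]
Here we used H\"older's inequality and the fact that all moments of $R(3t)/\sqrt t$ are bounded. Since ${x'}^{\,p+1}t^{-1/3}\le Cx^{p+1}t^{-1/4}$, summing over $i\ge j$ proves eq.~(\ref{strip}).

Now take $j=0$. A walk with no approach to the walls during $[1,M]$ is covered by eq.~(\ref{fixed}), and so
\begin{equation}
\Prob\bigl(\mathcal A(x,n)\bigr)\le Cx^{p+1}n^{-p/2}.
\label{moving}
\end{equation}

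\paragraph{Position of the end point.}
For some constant $r_0$,
\begin{equation}
\sup_w\Prob(|R(n)-w|\le1)\le Cn^{-D/2},\qquad
\inf_{|w|\le3\sqrt n}\Prob(|R(n)-w|\le r_0)\ge c\,n^{-D/2},
\label{local}
\end{equation}
the second bound being for large $n$. These bounds are classical~\cite{Stone}; we recall why they need no lattice condition. Choose a real Schwartz function $\chi$ that does not vanish on the unit cube and whose Fourier transform is supported in a small ball around $0$. Let $F(w)$ be $\chi(w)^2$ or $(1-w\cdot w/r_0^2)\chi(w)^2$. On the support of $\widehat F$, the characteristic function of a step is bounded in modulus by $\e^{-c|u|^2}$. Fourier inversion and dominated convergence then give
\[
n^{D/2}\,\E F(R(n)-w)=\gamma(w/\sqrt n)\textstyle\int F+o(1)
\]
uniformly in $w$, where $\gamma$ is the limiting Gaussian density. The first choice of $F$ yields the upper bound. The second yields the lower bound, because that $F$ is bounded, is non-positive for $|w|>r_0$, and has a positive integral when $r_0$ is large.

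\paragraph{Upper bound.}
We may assume $n\ge3$. Put $M=\lfloor n/3\rfloor$ and $R'(k)=R(n-k)-R(n)$. The reversed walk $R'$ satisfies our assumptions with the same $p$. On the event in eq.~(\ref{up}), eq.~(\ref{drift}) shows that $R$ realizes $\mathcal A(x,M)$ and that $R'$ realizes $\mathcal A(2x+1,M)$. These two events involve disjoint sets of steps. Given those steps, the sum of the $n-2M$ middle ones must fall in a cube of side $2x$. Equations~(\ref{moving}) and (\ref{local}) give eq.~(\ref{up}) with $N=2p+2+D$.

\paragraph{Lower bound.}
Keep the same $M$ and let $n$ be large. We begin with the middle steps. For $|w|\le3\sqrt M$, their sum is within $r_0$ of $w$ with probability at least $c_0M^{-D/2}$, for some $c_0>0$. Suppose that in addition one of their partial sums exceeds $\Lambda\sqrt M/2$ in norm, where $\Lambda>8$. Then the first half of these steps, or the second half read backwards, has a partial sum exceeding $(\Lambda/2-4)\sqrt M$. Apply Kolmogorov's inequality to that half and eq.~(\ref{local}) to the other. The probability is at most $C(\Lambda/2-4)^{-2}M^{-D/2}$. We fix $\Lambda$ so large that this is below $\frac12c_0M^{-D/2}$.

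Next consider the first $M$ steps. By the theorem of Denisov and Wachtel, the event $\{\tau>M,\ |R(M)-\Lambda\sqrt M\one|\le\sqrt M\}$ has probability at least $cM^{-p/2}$. If $\Lambda$ was chosen large enough, $\tau>3M$ then has conditional probability at least $\frac12$. We remove the event in eq.~(\ref{strip}), with $x=1$ and $j$ a large constant. With $x_1=1+2g(2^j)$, this leaves
\begin{equation}
\Prob\bigl(\min R(k)\ge2g(k)-x_1\text{ for all }k\le M,\ \ |R(M)-\Lambda\sqrt M\one|\le\sqrt M\bigr)\ge cM^{-p/2}.
\label{ends}
\end{equation}

Impose the event (\ref{ends}) on both $R$ and $R'$. Then $w=f(n)\one+R'(M)-R(M)$ has norm at most $3\sqrt M$. Ask the middle steps to sum to within $r_0$ of $w$, with no partial sum exceeding $\Lambda\sqrt M/2$. The three requirements together have probability at least $cn^{-\nu}$, and they imply $|\tR(n)|\le r_0$. By eq.~(\ref{drift}), for $k\le M$,
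\[
\min\tR(k)\ge g(k)-x_1-1,\qquad \min\tR(n-k)\ge2g(k)-x_1-r_0 .
\]
In the middle part, $\min\tR\ge(\Lambda/2-1)\sqrt M-f(n)\ge g(n)$. This proves eq.~(\ref{low}) for large $n$. The remaining values of $n$ are covered by increasing $x_0$.

\paragraph{Soft walls.}
We shall use eq.~(\ref{up}) in the following form. Let $\zeta(0),\dots,\zeta(n)$ be fixed vectors, let $U=\tR+\zeta$, and put
\[
\Gamma=1+\max_{k,r}\,[\zeta_r(k)-g_k]_+ .
\]
For any positive constants $b_r$ and $b_r'$,
\begin{equation}
\E\exp\sum_r\Bigl(b_rU_r^{\min}-b'_r[U_r(n)-U_r^{\min}]\Bigr)\le C\e^{C\Gamma}(1+|\zeta(n)|)^N\,n^{-\nu}.
\label{soft}
\end{equation}
Indeed $U_r^{\min}\le\zeta_r(0)\le\Gamma$, so the numbers $\Gamma-U_r^{\min}$ and $U_r(n)-U_r^{\min}$ are all non-negative. If $I$ is the largest of them, the integrand is at most $\e^{C\Gamma-cI}$. On the event $I\le j$, we have $\min\tR(k)\ge-j-g_k$ for all $k$ and $|\tR(n)|\le j+\Gamma+|\zeta(n)|$. By eq.~(\ref{up}), $\Prob(I\le j)\le C(j+\Gamma+|\zeta(n)|)^Nn^{-\nu}$. Multiplying by $\e^{C\Gamma-c(j-1)}$ and summing over $j\ge1$ gives eq.~(\ref{soft}).

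\section{Moments of the free-energy fluctuations}
\label{sec:moments}

To average eq.~(\ref{soft}) over $\zeta$ we need two bounds:
\begin{align}
\sup_L\E\,\e^{t\xi_r(L)}&<\infty&&\text{for all }t>-1,\label{mom1}\\
\sup_L\E\,\e^{-a\cdot\xi(L)}&<\infty&&\text{for all }a\in(0,1)^2\text{ with }\psi(a)<0.\label{mom2}
\end{align}
The first concerns one temperature. It holds for any $\beta>1$ and any step that has all exponential moments and obeys eq.~(\ref{boundary}). It is essentially known~\cite{HS,Mad}, but we give a proof that includes lattice disorder. The second concerns both temperatures and allows $a_1+a_2>1$, which is out of reach of H\"older's inequality.

We drop the index $r$ while proving eq.~(\ref{mom1}). Let $V^{\min}(L)$ be the least value of $V$ in generation $L$. Theorem 3 of Addario-Berry and Reed~\cite{ABR} applies to bounded branching with independent, identically distributed, non-constant steps having exponential moments. Under the normalization (\ref{boundary}) it states that, for some $\delta>0$ and all $L$ and $x$,
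\begin{equation}
\Prob\bigl(|V^{\min}(L)-h(L)|>x\bigr)\le C\e^{-\delta x}.
\label{abr}
\end{equation}
A standard amplification improves the upper tail. For $L>j$,
\[
\xi(L)\le V^{\min}(L)-h(L)\le\max_{|B|=j}V(B)+X,
\]
where $X$ is the least of $K^j$ independent copies of $V^{\min}(L-j)-h(L-j)$. The first term has all exponential moments and is independent of $X$, whose upper tail decays at rate $K^j\delta$. Taking $j$ large proves eq.~(\ref{mom1}) for $t\ge0$.

By eq.~(\ref{defzeta}), $\zeta(k)\le v(B')+\xi^{B'}$ for $k<n$. Hence all positive exponential moments of the $\zeta(k)$ are uniformly bounded. For one replica or two, it follows that for every $t>0$,
\begin{equation}
\E\,\e^{t\Gamma}\le \e^t\Bigl(1+C\sum_{k=0}^n\e^{-tg_k}\Bigr)\le C.
\label{gamma}
\end{equation}

Now let $0<s<1$. Use the decomposition of Section~\ref{sec:spine} with $n=L$, so that $\zeta(L)=0$. Insert $1=\sum_BG(B)$ and tilt by $K\e^{-v}$, which makes $R$ a centered walk in one dimension. Writing $\E_1$ for this tilted average, eqs.~(\ref{gibbs}) and (\ref{tilt}) give
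\begin{align*}
\E\,\e^{-s\xi(L)}&=\e^{h(L)}\,\E_1\,\e^{(1-\beta)U(L)+(\beta-s)\xi(L)}\\
&\le\e^{h(L)}\,\E_1\,\e^{(1-s)U^{\min}-(\beta-1)[U(L)-U^{\min}]}.
\end{align*}
By eqs.~(\ref{soft}) and (\ref{gamma}) with $\nu=\frac32$, the right side is bounded. This completes the proof of eq.~(\ref{mom1}). Since $h(L-k)-h(L-k-1)\le\frac32\ln2$, eq.~(\ref{defzeta}) then also gives
\begin{equation}
\E\,\e^{-\zeta_r(k)/2}\le C\qquad(0\le k\le n).
\label{zetalow}
\end{equation}

For eq.~(\ref{mom2}), split the sum in eq.~(\ref{defxi}) over the children of the root and raise it to the power $a_r/\beta_r<1$. Subadditivity gives
\[
\e^{-a_r\xi_r(L)}\le(1+1/L)^{3a_r/2}\sum_{|B|=1}\e^{-a_r[v_r(B)+\xi_r^B]}.
\]
Multiply the inequalities for $r=1$ and $r=2$ and average. The terms with two different children factorize, and are bounded by eq.~(\ref{mom1}). Thus $J(L)=\E\,\e^{-a\cdot\xi(L)}$ obeys
\[
J(L)\le(1+1/L)^3\bigl[\e^{\psi(a)}J(L-1)+C\bigr],\qquad J(0)=1.
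\]
Because $\psi(a)<0$, this recursion is contracting for large $L$, and $J$ is bounded.

\section{Temperature chaos}
\label{sec:chaos}

Call $\mathcal Y(L,d)$ the right side of eq.~(\ref{main}), and let $s_0=\max_r\alpha_rm_r<1$. Our main result is the following. {\it For any two distinct temperatures below $T_c$ and any fixed $s>s_0$,
\begin{equation}
\E\,y(L,d)^s\asymp\mathcal Y(L,d),\qquad \Prob\bigl(y(L,d)\ge c_*\bigr)\asymp\mathcal Y(L,d),
\label{full}
\end{equation}
uniformly in $0\le d<L$, where $c_*$ is a positive constant. The averaged probability that the replicas are at distance exactly $d$ is also of order $\mathcal Y(L,d)$.} Equation~(\ref{main}) is the case $s=1$.

To show this, we apply Section~\ref{sec:walk} to the walk $R$ under $\E_\alpha$. Here $D=2$ and $\rho=\cos\omega$, so $\nu=1+\pi/(\pi-\omega)$. Equation~(\ref{tilt}) becomes
\begin{equation}
\E\sum_{|B|=n}F(B)=\mathcal Y(L,d)\;n^\nu\,\E_\alpha\bigl[\e^{\alpha\cdot\tR(n)}F(B)\bigr].
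\label{reduced}
\end{equation}

We first prove the upper bounds. For $s_0<s\le1$ we have $y^s\le\sum_B(G_1G_2)^s$, and by eq.~(\ref{gibbs}),
\[
\e^{\alpha\cdot\tR(n)}(G_1G_2)^s\le\e^{-\alpha\cdot\zeta(n)}
\exp\sum_r\Bigl(\alpha_rU_r^{\min}-(s\beta_r-\alpha_r)[U_r(n)-U_r^{\min}]\Bigr).
\]
Since $s\beta_r>\alpha_r$, we can average over $R$ with eq.~(\ref{soft}). This yields
\[
\E\,y^s\le C\,\mathcal Y\;\E\bigl[\e^{-\alpha\cdot\zeta(n)}(1+|\zeta(n)|)^N\e^{C\Gamma}\bigr].
\]
The vector $\zeta(n)$ has the law of $\xi(d)$, and $a=(1+\delta)\alpha$ satisfies the conditions of eq.~(\ref{mom2}) for small $\delta>0$. The other two factors have bounded moments of every order, by eqs.~(\ref{mom1}) and (\ref{gamma}). H\"older's inequality gives $\E\,y^s\le C\mathcal Y$. The remaining upper bounds follow from the case $s=1$, using $y\le1$ and Markov's inequality.

For the lower bounds, let $\mathcal D$ be the event that $|\zeta(n)|\le x$ and that $\min\zeta(k)\ge-x-g_k/2$ for all $k\le n$. By eqs.~(\ref{mom1}) and (\ref{zetalow}), its complement has probability at most $C\e^{-x/2}\sum_k\e^{-g_k/4}$. Fix $x$ so that this is below $\frac14$ for all $n$ and $L$. The event $\mathcal D$ is independent of the event in eq.~(\ref{low}), so both occur with tilted probability at least $cn^{-\nu}$. When they do,
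\[
U_r(k)\ge g_k/2-x-x_0,\qquad |U(n)|\le x+x_0,\qquad |\tR(n)|\le x_0 .
\]
The sum in eq.~(\ref{gibbs}) is then bounded. Hence $G_1(B)$ and $G_2(B)$ both exceed a constant $c_1>0$, and $\e^{\alpha\cdot\tR(n)}$ is bounded below.

By eq.~(\ref{reduced}), the mean number of vertices $B$ with $G_1(B),G_2(B)\ge c_1$ is therefore at least $c\mathcal Y$. No sample has more than $1/c_1$ such vertices. Thus $\Prob(y\ge c_1^2)\ge c\mathcal Y$, which gives the lower bounds in eq.~(\ref{full}) with $c_*=c_1^2$.

Finally, let $d\ge1$ and take two children $B'\ne B''$ of $B$. Add to $\mathcal D$ the requirement that their variables $v$ and $\xi$ be bounded by a large constant, which keeps $\Prob(\mathcal D)\ge\frac12$. Then $G_1(B')G_2(B'')$ is bounded below too. Equation~(\ref{reduced}) now gives the lower bound for distance exactly $d$, and the proof is complete.

Equation~(\ref{full}) establishes the rare event picture suggested in ref.~\cite{SM}. Up to a constant factor, $Y$ is the fraction of samples in which the two replicas overlap with probability of order one.

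\section{Typical samples}

Most samples have a much smaller overlap probability. Define $T''$ by $2/T''=1/T+1/T'$, and put $m''=m(T'')$. {\it Then
\begin{equation}
y(L,d)=\left(\frac{L+1}{d+1}\right)^{\frac32(\beta_1+\beta_2)}n^{-3/m''}\,\e^{-n/\ltyp+O_{\Prob}(1)},
\qquad \frac1\ltyp=\phi(T)+\phi(T')-2\phi(T''),
\label{typ}
\end{equation}
where $O_{\Prob}(1)$ is tight uniformly in $0\le d<L$. Moreover $0<\ltyp\le s_0\ell<\ell$.} The idea that the typical overlap comes from the dominant states of an intermediate temperature appears, at a heuristic level, in ref.~\cite{SM}.

We start with the inequality. Write $\beta=(\beta_1,\beta_2)$ and $a''=m''\beta/2$. Then $a_1''z_1+a_2''z_2=z_{T''}$ and $1/\ltyp=-2\psi(a'')/m''$. Both components of $a''$ are less than $1$, since otherwise the monotonicity of $\Sigma$ would give $\Sigma(z_{T''})<0$. Put $u=-\nabla\psi(a'')$. The relation $\Sigma(z_{T''})=0$ reads $\psi(a'')=-a''\cdot u$, so convexity gives $\psi(a)\ge-a\cdot u$ for all $a$. Taking $a=(1,0)$ and $a=(0,1)$ shows that $u_1,u_2\ge0$. Taking $a=\alpha$ gives
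\[
1/\ell\le\alpha\cdot u\le s_0\,\beta\cdot u=s_0/\ltyp .
\]
In particular $\psi(a'')<0$.

Let $V''$ be the walk normalized as in eq.~(\ref{boundary}) at temperature $T''$. For $|B|=n$ we have $\beta\cdot V(B)=2V''(B)/m''+n/\ltyp$. Therefore
\[
y=\e^{(\beta_1+\beta_2)f(n)-2h(n)/m''-n/\ltyp}\;\e^{\beta\cdot\xi(L)}\,\Omega,\qquad
\Omega=\sum_{|B|=n}\e^{-2[V''(B)-h(n)]/m''-\beta\cdot\xi^B}.
\]
As $\xi(L)$ is tight, it remains to show that $\ln\Omega$ is tight. For the lower tail, keep only a vertex that minimizes $V''$. Its $\xi^B$ is independent of the first $n$ generations, so eqs.~(\ref{mom1}) and (\ref{abr}) apply. For the upper tail, take $s=(1+\delta)m''/2<1$ with $\delta>0$ small. Subadditivity and eq.~(\ref{mom2}) at $a=(1+\delta)a''$ give
\[
\E\bigl[\Omega^s\,\big|\,\text{first $n$ generations}\bigr]\le C\sum_{|B|=n}\e^{-(1+\delta)[V''(B)-h(n)]}.
\]
The right side is tight by eq.~(\ref{mom1}), applied to $V''$ with $1+\delta$ in place of $\beta_r$. The conditional Markov inequality completes the proof of eq.~(\ref{typ}).

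\section{Consequences for the overlap length and the power law}

At $d=0$, eq.~(\ref{main}) reads
\begin{equation}
Y(L,0)\asymp L^{-\eta}\,\e^{-L/\ell},\qquad
\eta=1+\frac{\pi}{\pi-\omega}-\frac32(\alpha_1+\alpha_2).
\label{eta}
\end{equation}
For a fixed overlap $0<q<1$, the prefactor is instead $(1-q)^{-3(\alpha_1+\alpha_2)/2}(qL)^{-\nu}$. The collapse onto a function of $qL$ proposed in ref.~\cite{SM} thus holds up to bounded factors as long as $q$ stays away from $1$. At $q=1$ it fails by a power of $L$, although the exponential rate is unchanged. This accords with the observation made there that the curve $q=1$ has the same slope as the others but does not collapse with them.

Consider next a small difference $\Delta T=T'-T$, and put $\Delta z=z_2-z_1=O(\Delta T)$. Write $a=t(1-u,u)$ and $\bar z=z_1+u\Delta z$, with $0\le u\le1$. Then
\[
\psi(a)=\bigl[\Phi(t\bar z)-t\Phi(\bar z)\bigr]-t\,\Theta(u),
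\]
where
\[
\Theta(u)=(1-u)\Phi(z_1)+u\Phi(z_2)-\Phi(\bar z)=\tfrac12u(1-u)\,\Delta z\cdot H\Delta z+O(\Delta T^3).
\]
The bracket is uniformly convex for $t\in[0,2]$ and vanishes at $t=1$. Its slope there is $-\Sigma(\bar z)$, which is $O(\Delta T^2)$ because $\Sigma$ vanishes at $z_1$ and $z_2$. The minimum over $t$ is therefore reached at $t=1+O(\Delta T^2)$ and equals $-\Theta(u)+O(\Delta T^4)$. Optimizing over $u$, we find
\[
\alpha_1+\alpha_2=1+O(\Delta T^2),\qquad 1/\ell=\tfrac18\,\Delta z\cdot H\Delta z+O(\Delta T^3).
\]

To express this in thermodynamic terms, let a dot denote ${\rm d}/{\rm d}T$. The energy per generation is $-{\rm d}\phi/{\rm d}(1/T)=-\partial_\lambda\Phi(z_T)$, so the heat capacity per generation is $c_T=-s_\epsilon^2\dot\lambda$. Differentiating eq.~(\ref{defm}) gives $z\cdot H\dot z=0$ and $\dot z=(\dot m/m)z-(m/T^2)(1,0)$. Hence $\dot z\cdot H\dot z=mc_T/T^2$. Expanding eq.~(\ref{typ}) to second order in $1/T$ as well, we obtain
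\begin{equation}
\frac1\ell=\frac{m\,c_T}{8}\Bigl(\frac{\Delta T}{T}\Bigr)^2+O(\Delta T^3),\qquad
\frac1\ltyp=\frac{c_T}{4}\Bigl(\frac{\Delta T}{T}\Bigr)^2+O(\Delta T^3).
\label{small}
\end{equation}
This proves the $\Delta T^{-2}$ law of ref.~\cite{SM}, with amplitude $8/(mc_T)$. The second formula is the estimate obtained there from typical contributions. The two lengths have the limiting ratio $\ell/\ltyp\to2/m$.

In the same limit, eqs.~(\ref{defell}) and (\ref{eta}) give
\begin{equation}
\eta=\frac12+\frac{s_\epsilon s_\sigma}{\pi(s_\epsilon^2+T^2s_\sigma^2)}\,|\Delta T|+O(\Delta T^2),
\label{cusp}
\end{equation}
with the variances taken at $z_T$. {\it For every disorder in our class, the exponent is strictly larger than $1/2$ when $\Delta T$ is small and non-zero.} The value $1/2$ is its limit as $\Delta T\to0$, so $L^{-1/2}$ remains a good approximation at nearby temperatures.

For Gaussian $\epsilon$ and $\sigma$ everything is explicit. Tilting does not change the variances, so $\omega$ is given by eq.~(\ref{defell}) with the bare $s_\epsilon$ and $s_\sigma$. Each $v_r$ has mean and variance $2\ln K$, and
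\[
\psi(a)=\bigl(1-2a_1-2a_2+a_1^2+a_2^2+2a_1a_2\cos\omega\bigr)\ln K .
\]
Thus $\alpha_1=\alpha_2=1/(1+\cos\omega)$, and
\begin{equation}
\frac1\ell=\tan^2\Bigl(\frac\omega2\Bigr)\ln K,\qquad
\eta=1+\frac\pi{\pi-\omega}-\frac3{1+\cos\omega}.
\label{gauss}
\end{equation}

The proof of eq.~(\ref{full}) used few properties of the model: eq.~(\ref{boundary}), $\beta_r>1$, the exponential moments of $v$, the assumptions of Section~\ref{sec:walk} on the tilted steps, and $\alpha\in(0,1)^2$. Equations~(\ref{main}) and (\ref{gauss}) therefore also describe disorder chaos in the glass phase of the Gaussian Derrida-Spohn polymer~\cite{DS}, when the two copies of each branch energy have correlation $\cos\omega\in(0,1)$.

This provides a check on the exponent. At $d=0$ we have $\zeta(n)=0$, so eq.~(\ref{mom2}) is not needed and $0<\alpha_r<\beta_r$ is enough. We may then take two independent copies, that is $\omega=\pi/2$. Equation~(\ref{gauss}) gives $1/\ell=\ln K$ and $\eta=1+2-3=0$. This agrees with the exact value $Y(L,0)=K^{-L}$, which follows from symmetry.

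\section{Conclusions}

We have determined the averaged two-temperature overlap distribution of the tree model up to a constant factor, at every non-zero overlap and throughout the glass phase. The overlap length is given by the minimum of $\psi$. The power law arises because a state can dominate at two temperatures only if its ancestors avoid producing a better state at either one. This confines a planar walk to a wedge of opening $\pi-\omega$, and the exponent inherits the temperature dependence of that angle. The average is carried by rare samples, and for nearby temperatures its overlap length exceeds the typical one by the factor $2/m$.

Two questions are left open. We have not shown that the ratio of the two sides of eq.~(\ref{main}) converges. Also, our constants are not claimed to be uniform as $T'\to T$, so the crossover $\Delta T\sim L^{-1/2}$ is not covered.

\end{document}
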